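# Linear equations with ordered data: no blowup, one generator, and a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofman and Lasota proved that nonnegative-integer solvability of linear equations with ordered data is equivalent to reachability in vector addition systems (VAS), up to an exponential blowup. We prove equivalence under logarithmic-space reductions. The equivalence holds already in dimension one, with a single generator and unary coefficients. We then classify the problem over all infinite homogeneous data domains given by finitely many linear orders. Over lexicographic powers of the rationals it is equivalent to reachability with nested zero tests, and is Ackermann-complete. Over every other such domain it is undecidable.

## 1. Introduction

A *data domain* is a countably infinite structure $\mathbb D$ in a finite relational signature that is *homogeneous*: every isomorphism between finite substructures extends to an automorphism. A *data vector* of dimension $d$ is a function $v:\mathbb D\to\mathbb Z^d$ with finite support. It is presented by the substructure on its support and its values there, in binary unless stated otherwise. A *copy* of $v$ is a vector $v\circ\pi$ with $\pi\in\mathrm{Aut}(\mathbb D)$.

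> **Permutation Sum, $\mathrm{PS}(\mathbb D)$.** Given a finite set $V$ of data vectors (the *generators*) and a data vector $t$ (the *target*), is $t$ a finite sum of copies of generators? Repetitions are allowed.

Over $\mathbb Q=(\mathbb Q,<)$, a data vector is determined up to copying by the sequence of its nonzero values.

### Previous results

The main theorem of Hofman and Lasota [HL] states that $\mathrm{PS}(\mathbb Q)$ and VAS reachability are inter-reducible with an exponential blowup. They remark that the blowup in the reduction *from* VAS can be avoided for unary input. Their reduction *to* VAS enumerates exponentially many solutions of a linear system.

VAS reachability was later proved Ackermann-complete [LS, CO, L]. Hence so is $\mathrm{PS}(\mathbb Q)$, as noted in [GHL2]. This lower bound uses unbounded dimension and unboundedly many generators. In fixed dimension, the reduction of [HL] transfers only the hardness of fixed-dimension VAS reachability, which is primitive recursive [LS].

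For unordered data the problem is NP-complete [HLT]. Later work treats sets of unordered data [HR], orbit-finite systems over equality atoms [GHL1, GHL2], equations over fields for other atoms [YBK], and integer reachability in data VASS [GKL]. (I was unable to consult the full text of [GKL].) To my knowledge, the results above are the best known for $\mathrm{PS}(\mathbb Q)$. The conclusion of [HL] asks how the complexity depends on the data domain.

### New results

**Theorem A.** *$\mathrm{PS}(\mathbb Q)$ and VAS reachability are equivalent under logspace many-one reductions. This remains true for dimension $d=1$ and unary entries, under either one of the following further restrictions:*

1. *every generator, and the target, has support of size two;*
2. *there is only one generator.*

*In particular, both restricted problems are Ackermann-complete.*

Without data, case 2 is the equation $ax=b$. With ordered data it is as hard as the general problem.

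For $h\ge1$, let $\mathbb Q_h$ be the set $\mathbb Q^h$ with the lexicographic order and the equivalences "agree on the first $i$ coordinates", for $1\le i<h$. Thus $\mathbb Q_1=\mathbb Q$. Let $\mathrm{Reach}_h$ be reachability in vector addition systems with states and $h-1$ nested zero tests, defined in Section 2.

**Theorem B.** *For every $h\ge 1$, the problems $\mathrm{PS}(\mathbb Q_h)$ and $\mathrm{Reach}_h$ are logspace equivalent.*

**Theorem C.** *Let $\mathbb D$ be a data domain whose relations are finitely many linear orders (at least one). If $\mathbb D$ is interdefinable with some $\mathbb Q_h$, then $\mathrm{PS}(\mathbb D)$ is Ackermann-complete. Otherwise $\mathrm{PS}(\mathbb D)$ is undecidable, even for targets supported at one point.*

Section 3 proves Theorem B, whose case $h=1$ is the first sentence of Theorem A. Section 4 proves the rest of Theorem A. Section 5 proves Theorem C.

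## 2. Preliminaries

**Nested data.** For distinct $x,y\in\mathbb Q_h$, let $\delta(x,y)\in\{1,\dots,h\}$ be the first coordinate where they differ. Then
$$\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}\qquad\text{whenever }x<y<z. \tag{1}$$
The orbit of a tuple $x_1<\dots<x_r$ is determined by the sequence of numbers $\delta(x_i,x_{i+1})$. Every sequence in $\{1,\dots,h\}^{r-1}$ occurs.

**Counter systems.** An *$h$-level VASS* has finitely many states and finitely many counters ranging over $\mathbb N$. Each counter has a *level* in $\{1,\dots,h\}$. A transition goes from one state to another, possibly the same, and does one of two things:

- it adds an integer vector to the counters, provided they stay nonnegative; or
- it performs $\mathrm{test}_g$ for some $1\le g<h$, which requires all counters of level greater than $g$ to be zero.

We write $\mathrm{test}_h$ for adding the zero vector. The problem $\mathrm{Reach}_h$ asks whether there is a run from $(q_0,\mathbf 0)$ to $(q_f,\mathbf 0)$. Such a run is called *accepting*.

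$\mathrm{Reach}_1$ is ordinary VASS reachability, which is logspace equivalent to VAS reachability by the standard encoding of states as counters. $\mathrm{Reach}_h$ is decidable [R] and has an Ackermannian upper bound [GCL]. It contains $\mathrm{Reach}_1$, so it is Ackermann-complete for every $h$.

The following normal form is standard.

**Lemma 1.** *$\mathrm{Reach}_1$ reduces in logspace to instances in which $q_0\ne q_f$, no transition is a self-loop, and every transition is a unit increment $\mathrm{inc}_c$ or a unit decrement $\mathrm{dec}_c$ of one counter $c$.*

*Proof.* Let $b$ bound the bit lengths in the input. Replace each counter $c$ by counters $c_0,\dots,c_b$, representing the value $\sum_j2^jc_j$. At every state, allow two units of $c_j$ to be exchanged for one unit of $c_{j+1}$, and conversely. Add or subtract a number by updating the counters indicated by its binary digits. After suitable exchanges, a subtraction is possible exactly when the represented value is large enough.

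Add a fresh initial state with a zero transition to the old one. Finally, replace each transition by a path of unit operations through fresh states, starting with $\mathrm{inc}_1\mathrm{dec}_1$. ∎

We use two more standard facts.

**Steinitz lemma** [GS]. *Vectors in $\mathbb R^d$ of maximum norm at most $M$ and with sum zero can be ordered so that all partial sums have maximum norm at most $dM$.*

**Path fact.** *Suppose that in a finite acyclic directed multigraph, outdegree minus indegree is $1$ at $s$, is $-1$ at $z$, and is $0$ elsewhere. Then the edges form a single path from $s$ to $z$.*

Indeed, a maximal path from $s$ ends at $z$. Removing it leaves an acyclic graph in which every vertex has equal indegree and outdegree, and such a graph has no edges.

## 3. Proof of Theorem B

### 3.1 From $\mathrm{PS}(\mathbb Q_h)$ to $\mathrm{Reach}_h$

As in [HL], we scan the data from left to right and count unfinished copies, with two counters for each position of a generator. We avoid enumerating the solutions of the linear system at each data value. Instead, the summands are read one at a time, and the Steinitz lemma keeps their partial sums bounded. The lemma is used similarly for integer programming in [EW].

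Assume that $t$ and all generators are nonzero. Add $u=-t$ as a separate, distinguished generator. The question becomes whether some family of copies, containing exactly one copy of the distinguished generator, sums to zero.

For a generator $v$ with support $x_1<\dots<x_{|v|}$, write $v_i=v(x_i)$ and $\ell(v,i)=\delta(x_i,x_{i+1})$. Call the pairs $(v,i)$, for $1\le i\le|v|$, *letters*. Let $M$ be the largest absolute value of an entry, and let $B=dM$. The VASS has these counters:

- $\mathrm{new}(v,i)$ and $\mathrm{ready}(v,i)$, of level $\ell(v,i)$, for $1\le i<|v|$;
- a counter $\mathrm{once}$ and two $d$-tuples of counters $y,y'$, all of level 1.

It first increments $\mathrm{once}$. It then performs any number of *rounds*, each with four steps.

1. Add $B$ to every counter in $y$ and $y'$.
2. Any number of times, choose a letter $(v,i)$ and do all of the following:
   - add $v_i$ to $y$ and subtract $v_i$ from $y'$;
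   - if $i>1$, decrement $\mathrm{ready}(v,i-1)$;
   - if $i<|v|$, increment $\mathrm{new}(v,i)$;
   - if $(v,i)=(u,1)$, decrement $\mathrm{once}$.
3. Subtract $B$ from every counter in $y$ and $y'$.
4. Choose $g\in\{1,\dots,h\}$ and perform $\mathrm{test}_g$. Then, any number of times, move a unit from some $\mathrm{new}(v,i)$ with $\ell(v,i)=g$ to $\mathrm{ready}(v,i)$.

The final state is the state between rounds. This VASS is computable in logspace.

**Soundness.** Take an accepting run with $R$ rounds and choices $g_1,\dots,g_R$. Choose $x_1<\dots<x_R$ with $\delta(x_r,x_{r+1})=g_r$, and place the letters of round $r$ at $x_r$.

If a round starts with $y=y'=0$, then $y+y'=(2B,\dots,2B)$ throughout step 2. Step 3 therefore succeeds only if the letters of the round sum to zero, and it restores $y=y'=0$. By induction, the sum at every $x_r$ is zero.

Regard the units in the counters $\mathrm{new}$ and $\mathrm{ready}$ as individual tokens. Every token is eventually consumed. Following the tokens thus partitions the occurrences of letters into chains $(v,1),\dots,(v,|v|)$. The counter $\mathrm{once}$ ensures that exactly one chain belongs to $u$.

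Consider a token of level $\ell$, created in round $r$ and consumed in round $r'$. It is moved from $\mathrm{new}$ to $\mathrm{ready}$ in between. So $r<r'$, and one of $g_r,\dots,g_{r'-1}$ equals $\ell$. The token is present during the corresponding tests, so all these numbers are at least $\ell$. By (1), $\delta(x_r,x_{r'})=\ell$. Hence each chain is a copy of its generator.

**Completeness.** Given a family of copies as above with sum zero, let $x_1<\dots<x_R$ be the union of their supports. In round $r$, read the letters placed at $x_r$ in an order given by the Steinitz lemma. This keeps $y$ and $y'$ nonnegative. Choose $g_r=\delta(x_r,x_{r+1})$, with $g_R=h$, and move every token that can be moved.

By (1), every token present at the test of round $r$ has level at most $g_r$. Also by (1), every token is moved before it is needed. So the run is accepting. ∎

### 3.2 From $\mathrm{Reach}_h$ to $\mathrm{PS}(\mathbb Q_h)$

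By adding a fresh final state, we may assume that $q_0\neq q_f$ and that every accepting run ends with $\mathrm{test}_1$. Use one coordinate for each state and each counter, with unit vectors $e_q$ and $e_c$.

Let $\langle a\mid b\rangle_g$ be a data vector with value $-a$ at $x$ and $b$ at $y$, where $x<y$ and $\delta(x,y)=g$. Write $a=a^+-a^-$ for the decomposition into positive and negative parts. The generators are:

- $\langle e_p+a^-\mid e_q+a^+\rangle_h$ for each transition from $p$ to $q$ that adds $a$;
- $\langle e_p\mid e_q\rangle_g$ for each transition from $p$ to $q$ that performs $\mathrm{test}_g$;
- the *carriers* $\langle e_c\mid e_c\rangle_g$ for each counter $c$ and each $g\ge\mathrm{level}(c)$.

The target is $\langle e_{q_0}\mid e_{q_f}\rangle_1$.

**Completeness.** Take an accepting run with effects $a_1,\dots,a_R$, where tests have effect zero. Put
$$n_r=a_1+\dots+a_{r-1}-a_r^-.$$
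This vector is nonnegative. Choose $x_0<\dots<x_R$ so that the generator of the $r$-th transition can be placed on $(x_{r-1},x_r)$. On that pair also place $n_r(c)$ carriers for each counter $c$. The required carriers exist because the tests succeed. The sum telescopes to a copy of the target.

**Soundness.** Suppose the target is a sum of copies. View each transition summand on points $x<y$ as an edge from $(x,p)$ to $(y,q)$. By the state coordinates and the path fact, these summands form one path from $q_0$ to $q_f$, on points $x_0<\dots<x_R$. Define $a_r$ and $n_r$ as above.

Let $x_{r-1}\le z<x_r$, and sum coordinate $c$ over all points at most $z$. The result is zero, so $n_r(c)$ equals the number of $c$-carriers whose points satisfy $x\le z<y$. Thus $n_r\ge0$, and no counter becomes negative. Summing over all points gives $\sum_r a_r=0$.

Suppose the $r$-th transition is $\mathrm{test}_g$. By (1), the union of the supports has consecutive points $z<z'$ in $[x_{r-1},x_r]$ with $\delta(z,z')=g$. A carrier with $x\le z<y$ then has $\delta(x,y)\le g$. So $n_r(c)=0$ whenever $\mathrm{level}(c)>g$, and the test succeeds. ∎

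## 4. Dimension one

Fix a VASS as in Lemma 1, with counters $1,\dots,k$, where $k\geq1$. We reduce its reachability problem to each of the two restricted problems in Theorem A. The converse reductions follow from Section 3.1.

### 4.1 Weights

We use a classical power-sum construction of Sidon-type sets. Given *symbols* $1,\dots,\sigma$, put
$$b=8\sigma^7+1,\qquad \varphi(x)=\sum_{j=0}^7x^jb^j,\qquad K=10\varphi(\sigma).$$
Each symbol $x$ gives two *opposite literals* $x$ and $\bar x$, with weights
$$w(x)=K+\varphi(x),\qquad w(\bar x)=K-\varphi(x).$$
The weights are positive and polynomially bounded in $\sigma$. They can be written in unary in logspace.

**Lemma 2.** *Let $A,A'$ be finite multisets of literals of equal total weight, with $|A|\le4$. If $A$ contains no opposite pair, then $A'=A$. If $A$ is an opposite pair, then so is $A'$.*

*Proof.* All weights lie in $[0.9K,1.1K]$, and $1.1j<0.9(j+1)$ for $j\le4$. Hence $|A'|=|A|$.

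The *signed multiplicity* of a symbol $x$ is the multiplicity of $x$ minus that of $\bar x$. Let $c_x$ be its signed multiplicity in $A$ minus its signed multiplicity in $A'$. Then $\sum_x|c_x|\le8$ and
$$\sum_{j=0}^7b^j\sum_xc_xx^j=0.$$
Each inner sum has absolute value less than $b$. Reducing modulo $b$ repeatedly shows that all eight inner sums vanish. At most eight of the $c_x$ are nonzero, so all are zero by invertibility of Vandermonde matrices.

Thus $A$ and $A'$ have the same size and the same signed multiplicities. Both claims follow. ∎

### 4.2 Supports of size two

The symbols are the states and the operations $\mathrm{inc}_c,\mathrm{dec}_c$. The generators are:

- $\big(-w(p),\ w(q)+w(o)\big)$ for each transition from $p$ to $q$ with operation $o$;
- $\big(-w(\mathrm{inc}_c),\ -w(\mathrm{dec}_c)\big)$ for each counter $c$.

The target has values $-w(q_0)$ and $w(q_f)$ at points $\alpha<\beta$.

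Given an accepting run of length $R$, choose $\alpha=\gamma_0<\dots<\gamma_R=\beta$. Place the $r$-th transition on $(\gamma_{r-1},\gamma_r)$. Match the $j$-th increment of each counter with its $j$-th decrement. Place a counter generator on the right endpoints of each matched pair of transitions. The sum is the target.

Conversely, suppose the target is a sum of copies, and scan the union of their supports from left to right. Call a transition copy *open* between its two points. Every positive entry closes an open transition copy.

The first point carries only negative entries, so it is $\alpha$. By Lemma 2, it carries just one entry, which opens a transition with source $q_0$.

Suppose exactly one transition copy is open, with operation $o$ and destination $q$. At the next point the target is nonnegative, so this copy closes. There are two cases.

- The point precedes $\beta$. By Lemma 2, the negative entries there are exactly $-w(q)$ and $-w(o)$. So one transition with source $q$ opens, and one counter copy contributes its entry for $o$.
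- The point is $\beta$. By Lemma 2, $q=q_f$ and the only negative entry is $-w(o)$. No transition remains open. There is no later point, since the first one would have a negative sum.

We obtain a path from $q_0$ to $q_f$. The counter copies match the increments of each counter bijectively with later decrements of that counter. So the path is an accepting run. This proves case 1 of Theorem A. ∎

### 4.3 One generator

We concatenate all the gadgets into one generator. Every copy must then go through every gadget, whether the simulated run needs it or not. We design the target to absorb the unwanted uses without changing the simulated counters.

#### Balanced words

Call a word over $\{0,\dots,k\}$ *balanced* if all letters occur equally often and every prefix satisfies $\#0\ge\#1\ge\dots\ge\#k$. Here $\#i$ is the number of occurrences of $i$.

Turn the VASS into a finite automaton. Replace $\mathrm{inc}_c$ by a path reading $0\,1\cdots(c-1)$, and $\mathrm{dec}_c$ by a path reading $c\,(c+1)\cdots k$. Each of these blocks changes the difference $\#(c-1)-\#c$ exactly as the operation changes counter $c$. It has no net effect on the other consecutive differences, and never takes them below their values at the start of the block. So the automaton accepts a balanced word if and only if the VASS has an accepting run.

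Prefix the automaton by a fresh path reading $(01\cdots k)^{4(k+2)}$, which preserves this equivalence. Call the result $\mathcal A$. Let its initial and final states be $q_0,q_f$, and its transitions $T_1,\dots,T_m$.

Add a disjoint cycle on new states $z_0,\dots,z_k$. Its transition $X_i$ reads $i$ and goes from $z_i$ to $z_{(i+1)\bmod(k+1)}$. No $T_j$ or $X_i$ is a self-loop.

#### Profiles

The *profile* of a data vector $f:\mathbb Q\to\mathbb Z$ is the step function $\gamma\mapsto\sum_{\alpha\le\gamma}f(\alpha)$. Taking profiles is additive and injective.

A profile has *height sequence* $(h_1,\dots,h_r)$ if it takes the values $0,h_1,\dots,h_r,0$ on consecutive intervals of positive length, with adjacent values distinct. The data vector then consists of the consecutive differences of these values. Its copies are exactly the data vectors with the same height sequence. It therefore suffices to specify height sequences for the generator and the target.

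#### The construction

The symbols are all the states, together with new symbols $a_i,b_i$ for $0\le i\le k$. A *gate* is one of the following sequences of literals:

- the *letter gate* $L_i=(a_i,b_i)$, for $0\le i\le k$;
- the *transition gate* $(\bar p,\bar a_i,\bar b_i,q)$, for a transition from $p$ to $q$ reading $i$. It has the same name as the transition.

The height sequence of a gate is the sequence of weights of its literals. **The generator** has the height sequence obtained by listing the gates
$$X_0,\dots,X_k,\ L_0,\dots,L_k,\ T_1,\dots,T_m \tag{2}$$
with a single $0$ between consecutive gates.

For states $p,q$, and for a transition gate $G$ with weights $w_1,\dots,w_4$, define two kinds of *phases*:
$$\mathrm{Run}(p,q)=\big(w(\bar p),\ 2K,\ w(q)\big),$$
$$\mathrm{Pump}(G)=\big(w_1,\ w_1{+}w_2,\ w_1{+}w_2{+}w_3,\ w_1{+}w_2{+}w_3{+}w_4,\ w_2{+}w_3{+}w_4,\ w_3{+}w_4,\ w_4\big).$$

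**The target** has the height sequence made of the following six *stages*, with a single $0$ between consecutive phases:

1. $\mathrm{Pump}(X_0),\dots,\mathrm{Pump}(X_k)$;
2. $\mathrm{Run}(z_0,z_0)$;
3. $\mathrm{Pump}(X_0),\dots,\mathrm{Pump}(X_k)$;
4. $\mathrm{Pump}(T_1),\dots,\mathrm{Pump}(T_m)$;
5. $\mathrm{Run}(q_0,q_f)$;
6. $\mathrm{Pump}(T_1),\dots,\mathrm{Pump}(T_m)$.

Both data vectors are computable in logspace, with unary entries. We show that the target is a sum of copies of the generator if and only if $\mathcal A$ accepts a balanced word.

#### Soundness

Suppose the target is a sum of copies, and think of $\mathbb Q$ as time. A copy is *active* when its height is positive. It then *shows* the corresponding literal. A copy that has just become active shows an *entry literal*, that is, a barred state or some $a_i$.

Heights are nonnegative, so no copy is active between phases.

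A transition gate contains no opposite pair, because there are no self-loops. By Lemma 2, only literals of $G$ are shown during $\mathrm{Pump}(G)$. In particular, **no copy is in a letter gate during a Pump phase.**

Now consider a phase $\mathrm{Run}(p,q)$. By Lemma 2, the multiset of shown literals is $\{\bar p\}$ at the first height, some opposite pair at each moment of the second height, and $\{q\}$ at the third.

An *event* is a time at which some copy changes height. At an event, each copy either stays where it is or advances by one term of its height sequence. For a copy $C$ in the gate of a transition from $r$ to $r'$ reading $i$, consider three situations.

- **(I)** $C$ shows $\bar r$, and the other active copy, if there is one, shows $r$.
- **(II)** $C$ shows $\bar a_i$, and the other active copy $C'$ shows $a_i$.
- **(III)** $C$ shows $\bar b_i$, and the other active copy $C'$ shows $b_i$.

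The phase starts in (I), with $r=p$. We determine the effect of the next event in each situation.

*From (I).* Suppose $C$ stays. Afterwards, any other active copy must show $r$. This is not an entry literal, so no copy has become active. An existing partner cannot have left, because the target cannot return to its first height. So nothing has changed, which is impossible at an event. Hence $C$ advances to $\bar a_i$, and its partner must show $a_i$. This is (II).

*From (II).* Both copies are still active after the event. They must be the only active copies and must show opposite literals. So both advance, giving (III).

*From (III).* Suppose $C$ stays. Its partner must show $b_i$, which is not an entry literal, so again nothing has changed. Hence $C$ advances to $r'$, and $C'$ must leave its gate. If the target stays at $2K$, a newly active copy shows $\overline{r'}$, and we are in (I) for that copy. Otherwise the target is at its third height and $r'=q$. In that case no letter gate is used in the rest of the phase.

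Thus the visits to letter gates during $\mathrm{Run}(p,q)$ are disjoint in time, and their indices spell the label of a path from $p$ to $q$. Over the whole target they spell $(01\cdots k)^j u$, for some $j$ and some word $u$ accepted by $\mathcal A$.

Every copy visits $L_0,\dots,L_k$ once each, in that order. So $(01\cdots k)^ju$ is balanced, and therefore $u$ is balanced.

#### Completeness

A *pass* through a gate is a profile with the height sequence of that gate. We use two decompositions, each up to an order-preserving change of time.

**(P)** For every $j\ge4$, the phase $\mathrm{Pump}(G)$ is a sum of $j$ passes through $G$. For $1\le r\le j$, let the $r$-th pass show its four literals on the unit intervals starting at $r,r+1,r+2,r+3$.

**(R)** For every nonempty path from $p$ to $q$, the phase $\mathrm{Run}(p,q)$ is a sum of one transition pass and one letter pass for each step of the path. For step $r$, the transition pass uses the unit intervals starting at $3r,\dots,3r+3$. The letter pass uses those starting at $3r+1$ and $3r+2$. Every unit interval except the first and the last then carries an opposite pair.

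Let $\mathcal A$ accept a balanced word $u$ with $n$ occurrences of each letter. Then $n\ge4(k+2)$. Fix an accepting path, and let it use $T_j$ exactly $n_j$ times. Each $T_j$ reads a fixed letter, so $n_j\le n$.

Put $N=(m+2)n$ and decompose the target as follows.

| Stage | Decomposition |
|---|---|
| 1 | $4(k+1-i)$ passes through each $X_i$ |
| 2 | (R) for $N-n$ laps of the cycle |
| 3 | $n-4(k+1-i)$ passes through each $X_i$ |
| 4 | $(m+1-j)n$ passes through each $T_j$ |
| 5 | (R) for the accepting path |
| 6 | $(j+1)n-n_j$ passes through each $T_j$ |

Every Pump phase gets at least four passes, so (P) applies. Every gate gets exactly $N$ passes in total. Number the passes through each gate by starting time, which also orders them by ending time.

**Claim.** *If $G'$ immediately follows $G$ in (2), then the $r$-th pass through $G$ ends strictly before the $r$-th pass through $G'$ starts.*

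*Proof.* There are four cases.

*$G$ is some $X_i$.* In stage 1, $G$ gets four more passes than $G'$, and all of them precede those of $G'$. In stage 2, each of the two gates gets one pass per lap. Passes of laps up to $s-2$ end strictly before lap $s$ starts, so the lead of four suffices. Any later pass through $G'$ comes after all $N$ passes through $G$.

*$G=L_{i-1}$ and $G'=L_i$.* The letter passes are separated in time, and they spell the balanced word $(01\cdots k)^{N-n}u$.

*$G=L_k$ and $G'=T_1$.* Before stage 4, $G$ has completed $(m+1)n$ passes. Stages 4 and 5 give $G'$ at most $mn+n$ passes. Before stage 6, $G$ has completed all $N$.

*$G=T_{j-1}$ and $G'=T_j$.* Before the first pass through $G'$, the gate $G$ has completed $(m+2-j)n$ passes. Stages 4 and 5 give $G'$ at most $(m+1-j)n+n$ passes. Its passes in stage 6 come after all $N$ passes through $G$. ∎

By the claim, for each $r\le N$, the $r$-th passes through all the gates add up to the profile of one copy of the generator. These $N$ copies sum to the target. This completes the proof of Theorem A. ∎

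**Sharpness.** If all generators have singleton supports, the problem splits into one integer program for each point in the support of the target, so it is in NP. If both $d$ and the total support size of the generators and target are bounded, Section 3.1 produces a VASS of bounded dimension, so the problem is primitive recursive by [LS]. Thus support size two cannot be lowered, and restrictions 1 and 2 cannot be imposed together without losing Ackermann-hardness.

## 5. The dichotomy

### 5.1 Two independent orders give undecidability

The *age* of a structure is the class of finite structures that embed in it.

**Proposition 3.** *Let $\mathbb D$ be a data domain with decidable age and one orbit of points. Suppose $<_1,<_2$ are automorphism-invariant strict partial orders such that every finite set with two linear orders embeds in $(\mathbb D,<_1,<_2)$. Then $\mathrm{PS}(\mathbb D)$ is undecidable, even for targets supported at one point.*

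*Proof.* We reduce from Post's correspondence problem [P]. Given morphisms $g_1,g_2:I^+\to\Sigma^+$, with $I\cap\Sigma=\emptyset$, it is undecidable whether $g_1(u)=g_2(u)$ for some $u\in I^+$.

The coordinates are $A_1,A_2,B_1,B_2$ and the elements of $I\cup\Sigma$. Let $[x,a]$ be the data vector with a single $1$, at point $x$ and coordinate $a$. Write $x\ll y$ if both $x<_1y$ and $x<_2y$.

Let $j\in\{1,2\}$, $i\in I$, and $g_j(i)=\sigma_1\cdots\sigma_\ell$. A *$(j,i)$-tile* is a tuple $(x,x',y_0,\dots,y_\ell)$ of points, not necessarily all distinct, such that
$$x\ll x',\qquad y_0\ll\dots\ll y_\ell,\qquad x<_jy_\ell,\qquad y_0<_jx'. \tag{3}$$
Its *final vector* is
$$[x,A_j]+[y_0,B_j]+(-1)^j\Big([x',i]+\sum_{r=1}^{\ell}[y_r,\sigma_r]\Big).$$
Its *ordinary vector* is the final vector minus $[x',A_j]+[y_\ell,B_j]$.

The generators are both vectors of one tile from each orbit of $(j,i)$-tiles, for all $j$ and $i$. This finite set is computable, since the age is decidable and, by homogeneity, the two orders are quantifier-free definable. The target is
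$$[s,A_1]+[s,A_2]+[s,B_1]+[s,B_2]$$
for an arbitrary point $s$.

**Completeness.** Let $u=i_1\cdots i_n$ be a solution, and let $m=|g_1(u)|$. Take distinct points $s,x_1,\dots,x_n,y_1,\dots,y_m$, and put $x_0=y_0=s$. Let $e_j(r)=|g_j(i_1\cdots i_r)|$, with $e_j(0)=0$.

Define a linear order $<_j$ on these points by listing $s$ first and then, for $r=1,\dots,n$, the points
$$x_r,\ y_{e_j(r-1)+1},\dots,y_{e_j(r)}.$$
Embed this set with its two orders in $\mathbb D$, sending $s$ to the point of the target.

The tuple $(x_{r-1},x_r,y_{e_j(r-1)},\dots,y_{e_j(r)})$ is a $(j,i_r)$-tile. For both values of $j$, take its ordinary vector when $r<n$ and its final vector when $r=n$. The coordinates $A_j,B_j$ telescope to the target. The other coordinates cancel because $g_1(u)=g_2(u)$.

**Soundness.** Suppose the target is a sum of vectors of tiles. Fix $j$, and consider the summands that come from $(j,i)$-tiles with $i\in I$.

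For each such summand, draw an edge from $x$ to $x'$ if it is ordinary, and from $x$ to a new vertex $\infty$ if it is final. This graph is acyclic. By coordinate $A_j$ and the path fact, the edges form one path from $s$ to $\infty$. This path linearly orders the summands. Coordinate $B_j$, with edges from $y_0$ to $y_\ell$ or to $\infty$, gives a second linear ordering of the same summands.

The two orderings agree. Otherwise some $\tau$ precedes some $\tau'$ in the first and follows it in the second. Write $y_{\rm last}$ for the last point of a tile. Then (3) gives
$$x'(\tau)\ \le_j\ x(\tau')\ <_j\ y_{\rm last}(\tau')\ \le_j\ y_0(\tau)\ <_j\ x'(\tau),$$
which is impossible.

Let $u_j\in I^+$ list the indices of the summands in their common order. In the coordinates $I$, these summands write $u_j$ along a $\ll$-chain, one letter per point, with sign $(-1)^j$. In the coordinates $\Sigma$, they write $g_j(u_j)$ along a $\ll$-chain in the same way.

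The target vanishes in these coordinates, so the labelled chains for $j=1$ and $j=2$ coincide. Hence $u_1=u_2$ and $g_1(u_1)=g_2(u_2)$. ∎

### 5.2 Proof of Theorem C

We use the classification of Braunfeld and Simon, which needs some terminology.

Let $\Lambda$ be a finite lattice with least element $0$. A *$\Lambda$-ultrametric* on a set is a symmetric $\Lambda$-valued function $\rho$ such that $\rho(x,y)=0$ exactly when $x=y$, and $\rho(x,z)\le\rho(x,y)\vee\rho(y,z)$. Each $E\in\Lambda$ defines the equivalence relation $\rho(x,y)\le E$.

For $E<F$, a *subquotient order from $E$ to $F$* is a strict partial order on the $E$-classes in which two distinct classes are comparable exactly when they lie in one $F$-class. We regard it as a strict partial order on points. An element of $\Lambda$ is *meet-irreducible* if it is not the top and is not the meet of two strictly larger elements.

**Classification** [BS]. *Let $\mathbb D$ be a countably infinite homogeneous structure consisting of finitely many linear orders. There are a finite distributive lattice $\Lambda$ and finitely many pairs $E_i<F_i$ in $\Lambda$, with repetitions allowed, such that:*

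- *every $E_i$ is meet-irreducible, and every meet-irreducible element is some $E_i$;*
- *$\mathbb D$ is interdefinable with the homogeneous structure whose age consists of all finite $\Lambda$-ultrametric spaces equipped, for each $i$, with a subquotient order $<_i$ from $E_i$ to $F_i$.*

Interdefinable data domains have the same automorphisms, and by homogeneity the definitions can be taken quantifier-free. Their Permutation Sum problems are therefore logspace equivalent. So we may assume that $\mathbb D$ is the structure in the classification. It has a decidable age and one orbit of points.

Say that an index $i$ *orders* an element $\lambda\in\Lambda$ if $\lambda\not\le E_i$ and $\lambda\le F_i$.

**Case 1: two distinct indices $i,j$ order the same $\lambda$.** Take any finite set with two linear orders, and put all distinct points at distance $\lambda$. Interpret $<_i$ and $<_j$ as the two given orders. For every other index, use an arbitrary linear order if that index orders $\lambda$, and the empty relation otherwise. The resulting structure belongs to the age of $\mathbb D$. So Proposition 3 applies, and $\mathrm{PS}(\mathbb D)$ is undecidable.

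**Case 2: every element is ordered by at most one index.** We first show that whenever $\mu<\lambda$, some index $i$ with $\mu\le E_i$ orders $\lambda$. Choose $E$ maximal subject to $\mu\le E$ and $\lambda\not\le E$. Every element strictly above $E$ is at least $\lambda$, so $E$ is meet-irreducible. Hence $E=E_i$ for some $i$, and $F_i>E_i$ gives $\lambda\le F_i$.

Suppose $\lambda$ had two distinct lower covers $\mu,\mu'$. The unique index $i$ ordering $\lambda$ would satisfy $\mu,\mu'\le E_i$. Then $\lambda=\mu\vee\mu'\le E_i$, a contradiction. So every element has at most one lower cover, and $\Lambda$ is a chain
$$\lambda_0>\lambda_1>\dots>\lambda_h=0.$$
Here $h\ge1$, since $\mathbb D$ is infinite.

For $1\le g\le h$, the element $\lambda_g$ is meet-irreducible, so $E_i=\lambda_g$ for some $i$. Any such $i$ orders $\lambda_{g-1}$, so it is unique. Moreover $F_i=\lambda_{g-1}$. Otherwise $g\ge2$ and $i$ would also order $\lambda_{g-2}$, which is already ordered by the index with bottom element $\lambda_{g-1}$.

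Thus the structure has exactly one subquotient order for each step of the chain. Its age is that of $\mathbb Q^h$ with $\rho(x,y)=\lambda_{\delta(x,y)-1}$ for $x\ne y$, and with $g$-th order "$x<y$ and $\delta(x,y)=g$". That structure is homogeneous and interdefinable with $\mathbb Q_h$. Countable homogeneous structures with the same age are isomorphic, so $\mathbb D$ is interdefinable with $\mathbb Q_h$.

A domain not interdefinable with any $\mathbb Q_h$ therefore falls under Case 1, and its problem is undecidable. For a domain interdefinable with $\mathbb Q_h$, Theorem B makes the problem logspace equivalent to $\mathrm{Reach}_h$, which is Ackermann-complete. ∎
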